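\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\P{\mathbb{P}}
\def\J{\mathcal{J}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\rat{\mathrm{Rat}}
\def\bif{\mathrm{bif}}
\def\eps{\varepsilon}
\def\la{\lambda}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title[The support of the bifurcation measure]{A short proof that the support of the bifurcation measure has positive volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Astorg, Gauthier, Mihalache and Vigny proved that, near each of its points, the support of the bifurcation measure contains a set of Collet-Eckmann maps of positive volume. We give a short proof. Like theirs, it starts from a theorem of Buff and Epstein and a theorem of Aspenberg. It needs neither a control of the recurrence of critical orbits nor a bound on the distortion of iterates: these are replaced by the Schwarz lemma and the pigeonhole principle. The argument also shows that every Collet-Eckmann rational map lies in the support, and is therefore a limit of hyperbolic maps.
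\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $d\geq2$. Let $\rat_d$ be the manifold of degree $d$ rational maps of $\P^1$, and let $\Pi:\rat_d\to\M_d$, $f\mapsto[f]$, be its quotient by M\"obius conjugacy. The moduli space $\M_d$ is an affine variety of dimension $2d-2$. A projective embedding gives it a volume $\mathrm{Vol}_{\M_d}$, which is equivalent to Lebesgue measure in smooth charts. The Lyapunov exponent of the measure of maximal entropy is a continuous plurisubharmonic function $\mathcal L$ on $\M_d$, and $dd^c\mathcal L$ is supported exactly on the bifurcation locus \cite{DeM}. Bassanelli and Berteloot \cite{BB} introduced the \emph{bifurcation measure}
\[\mu_\bif:=(dd^c\mathcal L)^{2d-2}.\]

Buff and Epstein \cite{BE} described its support in terms of postcritically finite maps, and Gauthier \cite{Gau} showed that this support has full Hausdorff dimension. The bifurcation locus, which is larger, has positive volume by a theorem of Rees \cite{Rees}. Aspenberg \cite{Asp13} showed that the following class of maps already has positive volume. We write $\|Df(z)\|$ for the norm of the derivative in the spherical metric.

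\begin{definition}
A point $v\in\P^1$ is \emph{expanding} for $f$ if there are $\gamma,\gamma_0>0$ with
\[\|Df^n(v)\|\geq e^{n\gamma-\gamma_0}\quad\text{for all }n\geq0.\]
The map $f$ is \emph{Collet-Eckmann} if all its critical values are expanding.
\end{definition}

An expanding point lies in the Julia set $\J_f$, and its iterates are expanding. Our purpose is to give a short proof of the main theorem of \cite{AGMV}.

\begin{Theorem}[Astorg-Gauthier-Mihalache-Vigny]\label{tm:main}
Let $\Omega\subset\M_d$ be an open set which meets $\supp(\mu_\bif)$. Then $\Omega\cap\supp(\mu_\bif)$ contains a set $CE_\Omega$ of classes of Collet-Eckmann maps such that $\mathrm{Vol}_{\M_d}(CE_\Omega)>0$.
\end{Theorem}

The theorems of Buff-Epstein and Aspenberg provide a set of Collet-Eckmann maps of positive volume in $\Omega$. As in \cite{AGMV}, we take these two earlier results as known. The problem is to place such maps in $\supp(\mu_\bif)$.

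In \cite{AGMV} this is done through a \emph{large scale condition}: suitable iterates of the critical values, viewed as functions of the parameter, send arbitrarily small neighborhoods of $f$ over a polydisk of fixed size. To verify it, the authors extract two recurrence conditions from Aspenberg's construction and adapt the distortion estimates of Benedicks-Carleson and Tsujii \cite{Tsu}. They also use the backward Collet-Eckmann property, the exponential shrinking of pull-backs, the absence of invariant line fields, a transversality theorem \cite{Lev,Ast} and a theorem of Sibony and Wong. They conclude by intersecting currents.

We keep the idea of going to the large scale, but none of these tools is quoted, and no recurrence condition is needed.

\begin{definition}
A map $f\in\rat_d$ has \emph{no critical relation} if it has $2d-2$ distinct critical points $c_i$ and the points $f^n(c_i)$, for $n\geq1$ and $1\leq i\leq 2d-2$, are pairwise distinct.
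\end{definition}

This only excludes a set of measure zero, so Theorem~\ref{tm:main} reduces to the next statement.

\begin{Theorem}\label{tm:support}
If $f\in\rat_d$ is Collet-Eckmann and has no critical relation, then $[f]\in\supp(\mu_\bif)$.
\end{Theorem}

The proof has three ingredients.
\begin{itemize}
\item A disk of radius $r$ about a critical value reaches a fixed size within $O(\log(1/r))$ iterations. Hence there are arbitrarily small $r$ for which halving the radius delays this moment by a bounded time, for all critical values at once. At these scales the rescaled iterates have non-constant limits (Lemma~\ref{lm:scales}).
\item The critical orbit of a map at distance $O(r)$ from $f$ is a pseudo-orbit of $f$. In suitable hyperbolic metrics its errors are summable, and $f$ never amplifies them, even when it folds. So the same limits appear in parameter space, composed with linear forms $\tau_i$ (Proposition~\ref{pr:transfer}).
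\item The forms $\tau_i$ are linearly independent (Proposition~\ref{pr:trans}).
\end{itemize}
One can then send all the critical points to repelling cycles by an arbitrarily small perturbation, and the theorem of Buff and Epstein applies.

With a few more lines, which Theorem~\ref{tm:main} does not need, critical relations can be allowed (Theorem~\ref{tm:all}). This answers a question raised in the introduction of \cite{AGMV}.

\begin{Corollary}\label{cor:hyp}
Every Collet-Eckmann map in $\rat_d$ is a limit of hyperbolic maps.
\end{Corollary}

The similarity between dynamical and parameter spaces goes back to Tan Lei \cite{Tan}. Apart from \cite{AGMV}, the closest result to our first two ingredients is due to Ji and Xie \cite{JX}. They obtain non-constant rescaled limits in one-parameter families, under additional topological Collet-Eckmann and polynomial recurrence conditions. The third ingredient is known: the forms $\tau_i$ appear in \cite{Tsu}, and their independence is due to Levin \cite{Lev} and Astorg \cite{Ast}. We include a complete proof, which Lemma~\ref{lm:scales} makes short.

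\subsection*{Structure of the paper}
Section~\ref{sec:basics} contains the two quoted theorems and some elementary facts on $\rat_d$. The first two ingredients are established in Section~\ref{sec:scale} and the third in Section~\ref{sec:trans}. They are put together in Section~\ref{sec:proofs}.

\section{Basics on the parameter space}\label{sec:basics}

\subsection{The theorems of Buff-Epstein and Aspenberg}
We call a map \emph{strongly Misiurewicz} when each of its critical orbits lands on a repelling cycle. Flexible Latt\`es maps are examples, and their postcritical set has four points. Let $\X\subset\M_d$ consist of the classes of strongly Misiurewicz maps other than flexible Latt\`es maps. Let $\X^*\subset\X$ correspond to the maps whose critical points are simple and lie outside the postcritical set.

\begin{theorem}[Buff-Epstein {\cite[Main Theorem]{BE}}]\label{tm:BE}
We have $\supp(\mu_\bif)=\overline{\X}=\overline{\X^*}$.
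\end{theorem}

\begin{theorem}[Aspenberg \cite{Asp13}]\label{tm:Asp}
If $[f_0]\in\X^*$, every neighborhood of $f_0$ in $\rat_d$ contains a set of Collet-Eckmann maps of positive Lebesgue measure.
\end{theorem}

Aspenberg proves more: $f_0$ is a density point of Collet-Eckmann maps with controlled recurrence (see \cite{Asp21} for a generalization). We only use the statement above.

\subsection{Tangent vectors}
Write $f=A/B$ with $A,B$ coprime polynomials. A tangent vector to $\rat_d$ at $f$ is a function $h=\partial_tf_t|_{t=0}=(\dot AB-A\dot B)/B^2$. Counting dimensions, the numerator is an arbitrary polynomial of degree at most $2d$. Since $(1+|f|^2)|B|^2=|A|^2+|B|^2$, we get
\begin{equation}\label{eq:tangent}
T_f\rat_d=\Big\{\frac{P}{B^2}:\deg P\leq 2d\Big\}=\Big\{h\text{ rational}:\frac{h}{1+|f|^2}\text{ is bounded}\Big\}.
\end{equation}
If a critical point $c$ moves holomorphically, the derivative of its critical value in the direction $h$ is $h(c)$. By \eqref{eq:tangent} and Lagrange interpolation, the critical values define a submersion to $(\P^1)^{2d-2}$ near any map with simple critical points.

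\subsection{Critical relations are rare}
We recall a proof of the following standard fact.

\begin{lemma}\label{lm:generic}
If $f_0$ has simple critical points, almost every map near $f_0$ has no critical relation.
\end{lemma}

\begin{proof}
Follow the critical points holomorphically on a ball $U\ni f_0$. It suffices to show that no relation $g^a(c_i(g))=g^b(c_j(g))$, with $a,b\geq1$ and $(a,i)\neq(b,j)$, holds identically on $U$. Suppose one does, and pick $f\in U$ with $2d-2$ distinct critical values. The relation holds for $M\circ f$, whose critical points are $c_i=c_i(f)$, when $M$ is a M\"obius map close to the identity. By analytic continuation it holds for every $M$.

Choose the coordinate so that $f(0)$ is not a critical value, and choose $M$ so that $g=M\circ f$ fixes $0$ and has finite critical values $w_i$. These are distinct and non-zero, and $g'(0)\neq0$. As $t\to0$, the $n$-th iterate of $c_i$ under $z\mapsto tg(z)$ is asymptotic to $t^ng'(0)^{n-1}w_i$. So the relation fails for small $t\neq0$.
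\end{proof}

\section{Reaching the large scale from an expanding point}\label{sec:scale}

In this section $f\in\rat_d$ is arbitrary. We write $\D_r=\{|z|<r\}$ and $\D=\D_1$. As $f$ is Lipschitz for the spherical metric, we can fix $L\geq1$ and $0<\delta\leq1/L$ such that
\begin{equation}\label{eq:lip}
|\tilde R^{-1}\circ f\circ R(z)|\leq L|z|\quad\text{on }\D_\delta
\end{equation}
whenever $R,\tilde R$ are rotations of the sphere with $\tilde R(0)=f(R(0))$.

Given an expanding point $v$, choose rotations $R_j$ with $R_j(0)=f^j(v)$ and put
\[g_j:=R_{j+1}^{-1}\circ f\circ R_j,\qquad G_j:=R_j^{-1}\circ f^j\circ R_0,\qquad D_j:=|G_j'(0)|=\|Df^j(v)\|.\]
For $0<r\leq\delta$, let
\[n_v(r):=\sup\{n\geq0:\ G_j(\D_r)\subset\D_\delta\text{ for all }j\leq n\}.\]
This is a non-increasing function of $r$, which tends to infinity as $r\to0$. The Schwarz lemma gives $rD_j\leq\delta$ for $j\leq n_v(r)$, whence
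\begin{equation}\label{eq:log}
n_v(r)\leq\gamma^{-1}\big(\gamma_0+\log(\delta/r)\big).
\end{equation}
We shall study the rescaled iterates
\[\phi_{v,r}:\D\to\P^1,\qquad \phi_{v,r}(\zeta):=f^{n_v(r)}(R_0(r\zeta)).\]

\subsection{First step: choosing common scales}

\begin{lemma}\label{lm:scales}
Let $v_1,\dots,v_m$ be expanding points. There is a sequence $r_k\to0$ such that, for every $i$, the maps $\phi_{v_i,r_k}$ converge locally uniformly on $\D$ to a non-constant holomorphic map $\phi_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:log}, the sequence $S(k):=\sum_in_{v_i}(2^{-k}\delta)$ is $O(k)$. So there is an integer $M$ such that $S(k+1)-S(k)<M$ for infinitely many $k$. Take such a $k$, let $v$ be any of the $v_i$, and put $r=2^{-k}\delta$ and $n=n_v(r)$. Each term of $S$ is non-decreasing in $k$, so $n_v(r/2)<n+M$. It follows that
\[\sup_{\D_{r/2}}|G_n|\geq\delta L^{-M},\]
for otherwise \eqref{eq:lip} would give $G_j(\D_{r/2})\subset\D_\delta$ for all $j\leq n+M$.

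Thus the functions $\zeta\mapsto G_n(r\zeta)$ are bounded by $\delta$ on $\D$, vanish at $0$, and have supremum at least $\delta L^{-M}$ on $\D_{1/2}$. They form a normal family with no constant limit. Since $\phi_{v,r}(\zeta)=R_n(G_n(r\zeta))$ and the rotation group is compact, we conclude by extracting a subsequence which converges for every $i$.
\end{proof}

Note that $\phi_i(0)\in\J_f$, so the open set $\phi_i(\D_{1/4})$ contains infinitely many repelling periodic points. Discarding finitely many of them, we find $\zeta_i$ with
\begin{equation}\label{eq:zeta}
0<|\zeta_i|<\tfrac14,\qquad \phi_i(\zeta_i)\in\C\text{ repelling periodic},\qquad \phi_i'(\zeta_i)\neq0.
\end{equation}

\subsection{Second step: passing to the parameter space}\label{sec:transfer}
Let $(f_\la)$ be a holomorphic family with $f_0=f$, defined for $\la$ near $0$ in $\C^N$, which we equip with the sup norm. Let $\la\mapsto v(\la)\in\P^1$ be holomorphic, with $v=v(0)$ expanding for $f$. Put
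\[\xi_j(\la):=f_\la^j(v(\la)),\qquad z_j:=R_j^{-1}\circ\xi_j,\qquad g_{j,\la}:=R_{j+1}^{-1}\circ f_\la\circ R_j.\]
The spherical distance between $f_\la$ and $f$ is $O(\|\la\|)$, and $|g_j|\leq1$ on $\D_\delta$. So there is $K>0$ such that, for all small $\la$,
\begin{equation}\label{eq:error}
|g_{j,\la}-g_j|\leq K\|\la\|\quad\text{on }\D_\delta,\text{ for every }j\geq0.
\end{equation}
Consider the linear forms $\tau^{(j)}:=Dz_j(0)/G_j'(0)$ on $\C^N$. Differentiating the identity $z_{j+1}(\la)=g_{j,\la}(z_j(\la))$ gives $\|\tau^{(j+1)}-\tau^{(j)}\|\leq K/D_{j+1}$. Hence $\tau:=\lim_j\tau^{(j)}$ exists and
\begin{equation}\label{eq:tail}
\|\tau-\tau^{(p)}\|\leq\eps_p:=\sum_{j>p}\frac{K}{D_j},\qquad \lim_{p\to\infty}\eps_p=0.
\end{equation}

\begin{proposition}\label{pr:transfer}
As $r\to0$, the spherical distance between $\xi_{n_v(r)}(r\la)$ and $\phi_{v,r}(\tau(\la))$ tends to $0$, uniformly on $\{\|\la\|\leq1,\ |\tau(\la)|\leq1/4\}$.
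\end{proposition}

We normalize hyperbolic metrics by taking $|dz|/(1-|z|^2)$ on $\D$, and use Koebe's theorem in the following form.

\begin{lemma}\label{lm:koebe}
There is an absolute constant $C$ with the following property. Let $W\ni0$ be a bounded simply connected domain whose hyperbolic density at $0$ is at most $1/s$. If $z\in W$, $d_W(0,z)\leq1$ and $C|z'-z|\leq s$, then
\[z'\in W\quad\text{and}\quad d_W(z,z')\leq C|z'-z|/s.\]
\end{lemma}

\begin{proof}
A Riemann map $\chi:(\D,0)\to(W,0)$ has $|\chi'(0)|\geq s$, and $|\chi^{-1}(z)|\leq\tanh1$. By the distortion and one-quarter theorems, $W$ contains the disk of radius $cs$ about $z$, for an absolute constant $c>0$. Within distance $cs/2$ of $z$, the density is then at most $2/(cs)$. Take $C=2/c$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:transfer}]
Let $n=n_v(r)$ and $W_n:=\D_\delta$. For $j=n-1,\dots,0$, let $W_j$ be the component containing $0$ of $\{z\in\D_\delta: g_j(z)\in W_{j+1}\}$. Each $W_j$ is simply connected. Indeed, if $W_{j+1}$ is, and $\Gamma\subset W_j$ is a Jordan curve, then $g_j(\Gamma)$ winds around no point outside $W_{j+1}$, so $g_j$ maps the interior of $\Gamma$ into $W_{j+1}$. Let $d_j$ be the hyperbolic distance of $W_j$, and set
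\[x_j:=z_j(r\la),\qquad y_j:=G_j(r\tau(\la)).\]
By the definition of $n$, we have $G_j(\D_r)\subset W_j$ for $j\leq n$. By the Schwarz-Pick lemma, the density of $W_j$ at $0$ is at most $1/(rD_j)$, and $d_j(0,y_j)\leq d_\D(0,1/4)<1/2$. In particular Lemma~\ref{lm:koebe} applies to $W_j$ with $s=rD_j$.

Fix $p$ so large that $3C\eps_p\leq1/2$. We claim that if $r$ is small enough, independently of $\la$, then $n\geq p$ and, for $p\leq j\leq n$,
\begin{equation}\label{eq:shadow}
x_j\in W_j\quad\text{and}\quad d_j(x_j,y_j)\leq2C\eps_p+C\sum_{l=p+1}^{j}\frac K{D_l}\leq3C\eps_p.
\end{equation}
As $p$ is fixed, Taylor's formula gives
\[x_p-y_p=rG_p'(0)\big(\tau^{(p)}(\la)-\tau(\la)\big)+O(r^2).\]
By \eqref{eq:tail}, $|x_p-y_p|\leq2\eps_p\,rD_p$ for small $r$, and Lemma~\ref{lm:koebe} yields \eqref{eq:shadow} for $j=p$.

Assume \eqref{eq:shadow} for some $j<n$. The holomorphic map $g_j:W_j\to W_{j+1}$ does not increase hyperbolic distances, so
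\[d_{j+1}(g_j(x_j),y_{j+1})\leq d_j(x_j,y_j)\leq1/2.\]
In particular $d_{j+1}(0,g_j(x_j))\leq1$. By \eqref{eq:error}, $|x_{j+1}-g_j(x_j)|\leq Kr$. Since $CK/D_{j+1}\leq C\eps_p\leq1$, Lemma~\ref{lm:koebe} gives
\[x_{j+1}\in W_{j+1}\quad\text{and}\quad d_{j+1}(x_{j+1},g_j(x_j))\leq CK/D_{j+1}.\]
Adding the two estimates proves \eqref{eq:shadow} for $j+1$.

Finally $W_n=\D_\delta$, so \eqref{eq:shadow} implies $|x_n-y_n|\leq3C\delta\eps_p$. The two points in the statement are $R_n(x_n)$ and $R_n(y_n)$, and $\eps_p$ is arbitrarily small.
\end{proof}

\section{Transversality for Collet-Eckmann maps}\label{sec:trans}

Let $f$ be a Collet-Eckmann map with simple critical points $c_i$ and critical values $v_i$. Apply \S\ref{sec:transfer} to a chart $(f_\la)$ of $\rat_d$ and to the points $v_i(\la)=f_\la(c_i(\la))$. We obtain linear forms $\tau_1,\dots,\tau_{2d-2}$ on $T_f\rat_d$.

\begin{proposition}\label{pr:trans}
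If $f$ has no critical relation, the forms $\tau_i$ are linearly independent.
\end{proposition}

Steps 1 and 2 below follow the method of Levin, Makienko and Astorg \cite{Lev,Mak,Ast}, which rests on Thurston's contraction principle. Step 3 is a variant of the classical blow-up of an invariant line field (see \cite[Chapter 3]{McM}). We blow up at a pole, where the line field is explicit, so we need no information on Lebesgue typical orbits.

\begin{proof}
After a rotation, the critical points and their orbits avoid $\infty$. By the chain rule, up to a non-zero constant factor coming from the chart at $v_i$,
\begin{equation}\label{eq:tau}
\tau_i(h)=\sum_{n\geq0}\frac{h(f^n(c_i))}{(f^n)'(v_i)},
\end{equation}
where primes denote ordinary derivatives. Suppose that $\sum_ia_i\tau_i=0$. Define an atomic complex measure and its Cauchy transform by
\[\nu:=\sum_i\sum_{n\geq0}\frac{a_i}{(f^n)'(v_i)}\,\delta_{f^n(v_i)},\qquad q(w):=\int\frac{d\nu(z)}{z-w}.\]
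The numbers $(1+|f^n(v_i)|^2)/|(f^n)'(v_i)|=(1+|v_i|^2)/\|Df^n(v_i)\|$ are summable. Hence $\int(1+|z|^2)\,d|\nu|<\infty$, the series for $q$ converges absolutely almost everywhere, and $q$ is locally integrable for the area measure $dA$.

\smallskip
\noindent\emph{Step 1: $q$ is integrable on $\C$.}
The functions $h=1$ and $h=f$ are tangent vectors by \eqref{eq:tangent}. For them the relation reads $\int d\nu=\int z\,d\nu=0$. Therefore
\[q(w)=\int\Big(\frac1{z-w}+\frac1w+\frac z{w^2}\Big)d\nu(z)=\int\frac{z^2\,d\nu(z)}{w^2(z-w)}.\]
It remains to note that $\int_{|w|>1}|w|^{-2}|z-w|^{-1}dA(w)$ is bounded independently of $z$. Indeed, the integrand is at most $|z-w|^{-1}$ where $|z-w|\leq1$, and at most $|w|^{-3}+|z-w|^{-3}$ elsewhere.

\smallskip
\noindent\emph{Step 2: the argument of $q\,dw^2$ is invariant.}
If $w\in\C$ is neither a critical value nor $f(\infty)$, let
\[h_w(z):=\frac1{f(z)-w}-f'(z)\sum_{f(y)=w}\frac1{f'(y)^2(z-y)}.\]
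The poles at the points $y$ cancel and $f'/(1+|f|^2)$ is bounded, so $h_w\in T_f\rat_d$ by \eqref{eq:tangent}. Insert $h_w$ in \eqref{eq:tau}, and use $f'(c_i)=0$ together with
\[\frac{f'(f^n(c_i))}{(f^n)'(v_i)}=\frac1{(f^{n-1})'(v_i)}\qquad(n\geq1).\]
The relation $\sum_ia_i\tau_i(h_w)=0$ becomes
\begin{equation}\label{eq:fixed}
q(w)=\sum_{f(y)=w}\frac{q(y)}{f'(y)^2}\quad\text{for almost every }w.
\end{equation}
By a change of variables, the function $w\mapsto\sum_{f(y)=w}|q(y)|/|f'(y)|^2$ has the same finite integral as $|q|$. So the triangle inequality in \eqref{eq:fixed} is an equality almost everywhere, and all the non-zero terms have the argument of their sum. Write $\sgn u=u/|u|$, $\sgn0=0$ and $\theta:=\sgn q$. By iteration, for almost every $y$ such that $\theta(y)\neq0$,
\begin{equation}\label{eq:inv}
\theta(f^n(y))=\theta(y)\,\big(\sgn (f^n)'(y)\big)^{-2}\quad\text{for all }n\geq0.
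\end{equation}

\smallskip
\noindent\emph{Step 3: $\nu$ has finitely many atoms.}
Let $x$ be an atom, of mass $b\neq0$. For $r>0$,
\[r\,q(x+r\zeta)+\frac b\zeta=\int_{z\neq x}\frac{d\nu(z)}{(z-x)/r-\zeta}.\]
The function $u\mapsto\int_\D|u-\zeta|^{-1}dA(\zeta)$ is bounded and tends to $0$ at infinity. By dominated convergence, the right-hand side tends to $0$ in $L^1(\D)$ as $r\to0$. Thus
\begin{equation}\label{eq:pole}
\theta(x+r\zeta)\longrightarrow\sgn(-b/\zeta)\quad\text{in measure on }\D.
\end{equation}
The limit is not constant, so $\theta$ cannot agree almost everywhere with a continuous function near an atom.

Suppose that there are infinitely many atoms. They are all expanding points. Conjugating by a translation, assume that $0$ is one of them, with mass $b$. By Lemma~\ref{lm:scales} with $R_0=\mathrm{id}$, some sequence $\zeta\mapsto f^{n_k}(r_k\zeta)$, with $r_k\to0$, converges on $\D$ to a non-constant map $\phi$. By \eqref{eq:zeta}, $\phi$ has an inverse branch $\psi$ with values in $\D_{1/4}\setminus\{0\}$, defined near the closure of a disk $U\subset\C$ centered on $\J_f$. For large $k$, the map $\zeta\mapsto f^{n_k}(r_k\zeta)$ has an inverse branch $\psi_k$ on $U$, and $\psi_k\to\psi$, $\psi_k'\to\psi'$ uniformly. By \eqref{eq:inv},
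\[\theta(w)=\theta(r_k\psi_k(w))\,\big(\sgn\psi_k'(w)\big)^2\]
for almost every $w\in U$ at which the right-hand side is non-zero. The $\psi_k$ are injective and their Jacobians are uniformly bounded below. So, by \eqref{eq:pole}, the right-hand side converges in measure to $\sgn\big(-b\,(\psi')^2/\psi\big)$. This function is continuous and has modulus one, and it follows that $\theta$ equals it almost everywhere on $U$.

Choose $\ell$ with $f^\ell(U)\supset\J_f$, and an atom $x$ which is not a critical value of $f^\ell$. As $x\in\J_f$, there is an inverse branch of $f^\ell$ near $x$ with values in $U$. By \eqref{eq:inv}, $\theta$ agrees almost everywhere near $x$ with a continuous function. This contradiction completes Step 3.

\smallskip
We now use the absence of critical relations. If $a_i\neq0$, the points $f^n(v_i)$, $n\geq0$, are infinitely many distinct atoms of $\nu$. Hence all the $a_i$ vanish.
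\end{proof}

\section{The proofs of Theorems~\ref{tm:main} and~\ref{tm:support} and of Corollary~\ref{cor:hyp}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{tm:support}]
Let $m=2d-2$. By Proposition~\ref{pr:trans}, restricting a chart of $\rat_d$ to a suitable linear subspace gives a family $(f_\la)$, with $\la$ near $0$ in $\C^m$, for which $\tau_i(\la)=\la_i$ for all $i$. Take $r_k$ and $\phi_i$ from Lemma~\ref{lm:scales}, and put $n_{k,i}=n_{v_i}(r_k)$. By Proposition~\ref{pr:transfer},
\[\Phi_{k,i}(\la):=f_{r_k\la}^{\,n_{k,i}}\big(v_i(r_k\la)\big)\longrightarrow\phi_i(\la_i)\quad\text{uniformly on }\D_{1/4}^m.\]
Take $\zeta_i$ as in \eqref{eq:zeta}, and let $p_i(\la)$ be the repelling periodic point of $f_\la$ which continues $\phi_i(\zeta_i)$. Near $\zeta=(\zeta_1,\dots,\zeta_m)$, the holomorphic maps
\[\la\longmapsto\big(\Phi_{k,i}(\la)-p_i(r_k\la)\big)_{1\leq i\leq m}\]
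converge uniformly to $\la\mapsto(\phi_i(\la_i)-\phi_i(\zeta_i))_i$. This limit vanishes at $\zeta$ and has an invertible differential there. So for large $k$ these maps have a zero $\la^k\in\D_{1/4}^m$.

The maps $f_{r_k\la^k}$ are strongly Misiurewicz and converge to $f$. The postcritical set of $f$ is infinite, so maps close to $f$ have at least five postcritical points and are not flexible Latt\`es maps. Thus $[f]\in\overline{\X}=\supp(\mu_\bif)$ by Theorem~\ref{tm:BE}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
By Theorem~\ref{tm:BE}, there is a class $[f_0]\in\X^*\cap\Omega$. By Theorem~\ref{tm:Asp} and Lemma~\ref{lm:generic}, $\Pi^{-1}(\Omega)$ contains a compact set $E$ of positive measure made of Collet-Eckmann maps with no critical relation. By Theorem~\ref{tm:support}, $CE_\Omega:=\Pi(E)$ is contained in $\Omega\cap\supp(\mu_\bif)$. Outside a proper algebraic subset of $\rat_d$, the map $\Pi$ is a submersion into the smooth part of $\M_d$, so preimages of null sets are null. Hence $\mathrm{Vol}_{\M_d}(CE_\Omega)>0$.
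\end{proof}

We finish by removing the assumption on critical relations. This uses two further known results. First, the classes of flexible Latt\`es maps lie in $\supp(\mu_\bif)$ \cite[Corollary 1]{BG}. Second, if $f$ is not a flexible Latt\`es map, the only rational function $q\in L^1(\C)$ satisfying \eqref{eq:fixed} is $q=0$; this is infinitesimal Thurston rigidity \cite{DH,Eps}.

\begin{theorem}\label{tm:all}
The class of every Collet-Eckmann map $f\in\rat_d$ lies in $\supp(\mu_\bif)$.
\end{theorem}

\begin{proof}
We may assume that $f$ is not a flexible Latt\`es map, and that its critical points and their orbits avoid $\infty$. Let $c_1,\dots,c_m$ be its distinct critical points, with local degrees $d_i$. By \eqref{eq:tangent} and Hermite interpolation, the $2d-2$ derivatives $h^{(l)}(c_i)$, $0\leq l\leq d_i-2$, of a tangent vector $h$ can be prescribed freely. For $g$ near $f$, let $c_i(g)$ be the simple zero of $g^{(d_i-1)}$ near $c_i$. The equations $g^{(l)}(c_i(g))=0$, $1\leq l\leq d_i-2$, then define a submanifold $\Lambda\ni f$ with
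\[T_f\Lambda=\{h\in T_f\rat_d:\ h^{(l)}(c_i)=0\text{ for all }i\text{ and }1\leq l\leq d_i-2\}.\]
For $g\in\Lambda$, the $c_i(g)$ are all the critical points of $g$.

Suppose that $\sum_ia_i\tau_i=0$ on $T_f\Lambda$. This space contains $1$, $f$ and the $h_w$, so Steps 1--3 of Section~\ref{sec:trans} apply unchanged. Hence $q$ is an integrable rational function satisfying \eqref{eq:fixed}. It follows that $q=0$ and $\nu=0$. Separating the terms $n=0$ in the absolutely convergent series \eqref{eq:tau}, we get
\[0=\sum_ia_i\tau_i(h)=\sum_ia_ih(c_i)+\int\frac h{f'}\,d\nu=\sum_ia_ih(c_i)\quad\text{for all }h\in T_f\Lambda.\]
The values $h(c_i)$ are arbitrary, so all the $a_i$ vanish.

The forms $\tau_1,\dots,\tau_m$ are thus independent on $T_f\Lambda$. The proof of Theorem~\ref{tm:support}, carried out in $\Lambda$, gives strongly Misiurewicz maps converging to $f$. Their classes lie in $\supp(\mu_\bif)$ by Theorem~\ref{tm:BE} and \cite{BG}, and so does $[f]$.
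\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hyp}]
Every point of $\supp(\mu_\bif)$ is a limit of classes of hyperbolic maps \cite[Corollary 5.2.5]{Ber}. Since $\Pi$ is open, the corollary follows from Theorem~\ref{tm:all}.
\end{proof}

\begin{thebibliography}{AGMV}

\bibitem[Asp1]{Asp13} M. Aspenberg, \emph{The Collet-Eckmann condition for rational functions on the Riemann sphere}, Math. Z. 273 (2013), 935--980.

\bibitem[Asp2]{Asp21} M. Aspenberg, \emph{Slowly recurrent Collet-Eckmann maps on the Riemann sphere}, arXiv:2103.14432.

\bibitem[Ast]{Ast} M. Astorg, \emph{Summability condition and rigidity for finite type maps}, arXiv:1602.05172.

\bibitem[AGMV]{AGMV} M. Astorg, T. Gauthier, N. Mihalache and G. Vigny, \emph{Collet, Eckmann and the bifurcation measure}, Invent. Math. 217 (2019), 749--797. We refer to the version arXiv:1705.06114.

\bibitem[BB]{BB} G. Bassanelli and F. Berteloot, \emph{Bifurcation currents in holomorphic dynamics on $\mathbf P^k$}, J. Reine Angew. Math. 608 (2007), 201--235.

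\bibitem[Ber]{Ber} F. Berteloot, \emph{Bifurcation currents in holomorphic families of rational maps}, in Pluripotential theory, Lecture Notes in Math. 2075, Springer, 2013. Numbering as in arXiv:1207.0789.

\bibitem[BE]{BE} X. Buff and A. Epstein, \emph{Bifurcation measure and postcritically finite rational maps}, in Complex dynamics: families and friends, A K Peters, 2009, 491--512.

\bibitem[BG]{BG} X. Buff and T. Gauthier, \emph{Perturbations of flexible Latt\`es maps}, Bull. Soc. Math. France 141 (2013), 603--614. Numbering as in arXiv:1111.5451.

\bibitem[DeM]{DeM} L. DeMarco, \emph{Dynamics of rational maps: Lyapunov exponents, bifurcations, and capacity}, Math. Ann. 326 (2003), 43--73.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. 171 (1993), 263--297.

\bibitem[Eps]{Eps} A. Epstein, \emph{Infinitesimal Thurston rigidity and the Fatou-Shishikura inequality}, arXiv:math/9902158.

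\bibitem[Gau]{Gau} T. Gauthier, \emph{Strong bifurcation loci of full Hausdorff dimension}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 45 (2012), 947--984.

\bibitem[JX]{JX} Z. Ji and J. Xie, \emph{DAO for curves}, arXiv:2302.02583.

\bibitem[Lev]{Lev} G. Levin, \emph{Perturbations of weakly expanding critical orbits}, in Frontiers in complex dynamics, Princeton Univ. Press, 2014, 163--196.

\bibitem[Mak]{Mak} P. Makienko, \emph{Remarks on the Ruelle operator and the invariant line fields problem: II}, Ergodic Theory Dynam. Systems 25 (2005), 1561--1581.

\bibitem[McM]{McM} C. McMullen, \emph{Complex dynamics and renormalization}, Ann. of Math. Studies 135, Princeton Univ. Press, 1994.

\bibitem[Rees]{Rees} M. Rees, \emph{Positive measure sets of ergodic rational maps}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 19 (1986), 383--407.

\bibitem[Tan]{Tan} Tan Lei, \emph{Similarity between the Mandelbrot set and Julia sets}, Comm. Math. Phys. 134 (1990), 587--617.

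\bibitem[Tsu]{Tsu} M. Tsujii, \emph{Positive Lyapunov exponents in families of one dimensional dynamical systems}, Invent. Math. 111 (1993), 113--137.

\end{thebibliography}
\end{document}
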